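# A short proof of the L¹–Godement theorem for complex covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Said, Steinert and Mostajeran characterised the integrable, unitarily invariant, positive definite functions on the cone of complex covariance matrices as inverse spherical transforms of nonnegative functions. We give a short self-contained proof. Both implications follow from one Parseval identity. The only results of harmonic analysis we assume are the Plancherel theorem and the uniqueness theorem for the Fourier transform on $\mathbb R^N$.

## 1. The theorem

Let $M$ be the set of $N\times N$ Hermitian positive definite matrices, and let $I$ be the identity matrix. The group $G=GL_N(\mathbb C)$ acts on $M$ by $a\cdot x=axa^\dagger$. This action preserves the metric $\operatorname{tr}\big((x^{-1}\mathrm dx)^2\big)$ and its volume measure, which we write $dx$. Let $U$ be the unitary group, with Haar probability measure $du$.

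A $U$-invariant function $f:M\to\mathbb C$ is *positive definite* if it is continuous and every matrix $[f(x_i^{-1/2}\cdot x_j)]_{i,j\le n}$ is Hermitian positive semidefinite.

Put $V(t)=\prod_{k<l}(t_l-t_k)$ and $\delta_k=k-\frac{N+1}2$, and let $\Delta_k(x)$ be the $k$-th leading principal minor of $x$. For $\sigma,\lambda\in\mathbb C^N$, with $\sigma_{N+1}=0$, define
$$
\Delta_\sigma(x)=\prod_{k=1}^N\Delta_k(x)^{\sigma_k-\sigma_{k+1}},\qquad
\Phi_\lambda(x)=\int_U\Delta_{\lambda+\delta}(u\cdot x)\,du .
$$

**Theorem** ([1, §4]). *Let $f:M\to\mathbb C$ be $U$-invariant and integrable. Then $f$ is positive definite if and only if*
$$
f(x)=\int_{\mathbb R^N}g(t)\,\Phi_{it}(x)\,V(t)^2\,dt\qquad(x\in M)\tag{1}
$$
*for a symmetric function $g\ge0$ with $\int gV^2\,dt<\infty$. The function $g$ is unique up to null sets. It has the continuous version $g(t)=C_N\int_M f(x)\Phi_{-it}(x)\,dx$, where $C_N>0$ depends only on $N$.*

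### Previous proofs

Da Costa, Mostajeran, Ortega and Said [2] proved the corresponding theorem for symmetric spaces of noncompact type. They use the Bochner–Godement theorem [4] and the spherical transform on semisimple groups. Theirs is still the version quoted in the recent paper [3].

The cone $M$ is not of noncompact type, and is treated in [1, Appendix C]. For sufficiency, that proof splits off the determinant, quotes the positive definiteness of the spherical functions on the remaining factor [5], and applies the Bochner–Godement theorem. For necessity, it argues that the proof in [2] carries over to $M$, and then quotes the spherical inversion theorem [6, Theorem XIV.5.3].

The theorem also follows from the inversion theorem for Gelfand pairs [4; 7, Chapter 9], once the abstract Plancherel measure has been identified with a multiple of $V(t)^2dt$. An elementary treatment of the Godement–Plancherel theorem is given in [8, Appendix A], but it too starts from the Bochner–Godement theorem.

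### What is new

Our contribution is a proof that needs none of this general theory. We first reduce the transform (1) to the Euclidean Fourier transform, and then prove Parseval's identity with one function translated (Lemma 3). That identity does the rest:

- Applied to $\sqrt g$, it exhibits (1) as a Gram kernel.
- Applied to $f$ and a test function, it gives a two-sided inequality. One side shows that $g\ge0$, and the other that $g$ is integrable.

The Bochner–Godement theorem and the space of positive definite spherical functions play no role, so they are neither quoted nor reproved. We do not need to know that any $\Phi_{it}$ is positive definite. There is no representation theory, no Banach algebra and no reduction to determinant one. Every property of $\Phi_\lambda$ that we use is proved from its definition.

The individual devices are classical. The determinant formula (3) and the induction on corners go back to Gelfand and Naimark [9]; see [10, 11] for the law of a corner. The product formula (2) and the Euclidean reduction for complex groups are well known [5, Chapter IV; 12]. Testing positivity against convolution squares is standard and is used in [2]. Taking the square root of a spectral density is the idea of Khinchin's criterion for characteristic functions, and is used for Gelfand pairs in [13].

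## 2. The functions $\Phi_\lambda$

**Lemma 1.** *(a) For $a\in G$ and $z\in M$,*
$$
\int_U\Phi_\lambda(au\cdot z)\,du=\Phi_\lambda(a\cdot I)\,\Phi_\lambda(z).\tag{2}
$$

*(b) If $x$ has distinct eigenvalues $\rho_1,\dots,\rho_N$ and $V(\lambda)\neq0$, then*
$$
\Phi_\lambda(x)=c_N\,\frac{\det\big[\rho_k^{\lambda_l+(N-1)/2}\big]}{V(\lambda)V(\rho)},\qquad c_N=\prod_{k=1}^{N-1}k!\,.\tag{3}
$$

*(c) The function $\Phi_{it}(x)$ is continuous in $(t,x)\in\mathbb R^N\times M$ and symmetric in $t$, and $|\Phi_{it}(x)|\le1=\Phi_{it}(I)$.*

*Proof.* (a) Write $e=\Delta_{\lambda+\delta}$. For lower triangular $b\in G$ we have $\Delta_k(b\cdot z)=|b_{11}\cdots b_{kk}|^2\Delta_k(z)$, so $e(b\cdot z)=e(b\cdot I)e(z)$. By Gram–Schmidt, $a=bv$ with $b$ lower triangular and $v\in U$. Hence
$$
\int_U e(au\cdot z)\,du=e(a\cdot I)\,\Phi_\lambda(z).
$$
Replace $a$ by $u'a$ and average over $u'\in U$.

(b) We use induction on $N$, the case $N=1$ being trivial. We may take $x=\operatorname{diag}(\rho)$ with $\rho_1<\dots<\rho_N$. Let $B=\prod_{k<N}(\rho_k,\rho_{k+1})$. If $\alpha_1,\dots,\alpha_{N-1}\ne0$ and $\alpha_N=0$, integrating row by row gives
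$$
\int_B\det[r_k^{\alpha_l-1}]_{k,l<N}\,dr
=\frac{\det[\rho_{k+1}^{\alpha_l}-\rho_k^{\alpha_l}]_{k,l<N}}{\prod_{l<N}\alpha_l}
=\frac{\det[\rho_k^{\alpha_l}]_{k,l\le N}}{\prod_{l<N}(-\alpha_l)}.\tag{4}
$$
In particular, taking $\alpha_l=l$ for $l<N$ gives $\int_BV(r)\,dr=V(\rho)/(N-1)!$.

Let $u$ be Haar distributed, and let $y$ be the upper left block of $u\cdot x$ of size $N-1$. Cramer's rule for the last diagonal entry of $(\zeta-u\cdot x)^{-1}$ gives
$$
p(\zeta):=\det(\zeta-y)=\sum_{k=1}^Nw_k\prod_{j\ne k}(\zeta-\rho_j),\qquad w_k=|u_{Nk}|^2 .
$$
The last row of $u$ is distributed as a normalised complex Gaussian vector, so $w$ is uniform on the simplex.

By Lagrange interpolation, $w\mapsto p$ is an affine bijection from the hyperplane $\sum w_k=1$ onto the real monic polynomials of degree $N-1$. All the $w_k$ are positive exactly when each $p(\rho_k)$ has sign $(-1)^{N-k}$, that is, when the ordered roots of $p$ form a point $r\in B$. So the coefficients of $p$ are uniformly distributed on the image of $B$. The map from roots to coefficients is injective on $B$ and has Jacobian $\pm V(r)$. The eigenvalues $r$ of $y$ therefore have density $(N-1)!\,V(r)/V(\rho)$ on $B$.

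Now put $\alpha_l=\lambda_l-\lambda_N$. For $l<N$ put $\lambda'_l=\alpha_l-N/2$ and $\delta'_l=l-N/2$. By definition,
$$
\Delta_{\lambda+\delta}(u\cdot x)=(\det x)^{\lambda_N+(N-1)/2}\,\Delta_{\lambda'+\delta'}(y).
$$
The law of $y$ is invariant under unitary conjugation. When taking expectations we may thus replace the last factor by $\Phi_{\lambda'}(y)$. The induction hypothesis gives
$$
\Phi_\lambda(x)=\frac{c_N(\det x)^{\lambda_N+(N-1)/2}}{V(\lambda')V(\rho)}\int_B\det[r_k^{\alpha_l-1}]\,dr .
$$
Since $V(\lambda)=V(\lambda')\prod_{l<N}(-\alpha_l)$, formula (4) yields (3).

(c) Continuity and the value at $I$ are clear from the definition. Formula (3) and continuity give symmetry in $t$. They also give $\Phi_\delta\equiv1$, since $V(\delta)=c_N$. By Cauchy–Schwarz,
$$
|\Phi_{it}(x)|^2\le\int_U\Delta_{2\delta}(u\cdot x)\,du=\Phi_\delta(x)=1.\qquad\blacksquare
$$

## 3. Parseval's identity

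For $s\in\mathbb R^N$ write $e^s=\operatorname{diag}(e^{s_k})$ and $D(s)=\prod_{k<l}2\sinh\frac{s_l-s_k}2$. When $V(t)\ne0$, formula (3) reads
$$
D(s)\,\Phi_{it}(e^s)=c_N\,\frac{\det[e^{is_kt_l}]}{V(it)}.\tag{5}
$$

In the coordinates $x=u\cdot e^s$, with $\omega=u^{-1}\mathrm du$, the metric is
$$
\sum_k \mathrm ds_k^2+2\sum_{k<l}\Big(2\sinh\frac{s_l-s_k}2\Big)^2|\omega_{kl}|^2 .
$$
Each $\omega_{kl}$ is complex, so we obtain the usual polar formula for $U$-invariant $h$:
$$
\int_Mh(x)\,dx=\kappa\int_{\mathbb R^N}h(e^s)\,D(s)^2\,ds,\tag{6}
$$
with a constant $\kappa>0$. Rescaling $dx$ changes only the constant $C_N$ in the theorem, so we normalise it to have $\kappa=(2\pi)^{-N}(N!\,c_N)^{-2}$.

Let $H$ be the space of $U$-invariant functions in $L^2(M)$. Put $d\mu=V(t)^2dt$, and let $L^p_{\rm sym}$ be the space of symmetric functions in $L^p(\mu)$. For $g\in L^1_{\rm sym}$ define
$$
Tg(x)=\int g(t)\,\Phi_{it}(x)\,d\mu(t).
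$$
By Lemma 1(c), $Tg$ is continuous and $|Tg|\le\|g\|_1$.

**Lemma 2.** *(a) $T$ is injective on $L^1_{\rm sym}$.*

*(b) $T$ extends from $L^1_{\rm sym}\cap L^2_{\rm sym}$ to a unitary operator from $L^2_{\rm sym}$ onto $H$. Denote its inverse by $h\mapsto\hat h$. If $h\in H$ is integrable, then*
$$
\hat h(t)=\int_Mh(x)\,\overline{\Phi_{it}(x)}\,dx.\tag{7}
$$

*Proof.* (a) The differential operator $V(\partial_s)$ turns the right side of (5) into $c_N\sum_{\pi\in S_N}e^{i\langle s,\pi t\rangle}$. Integrate against $g\,d\mu$. By Fubini's theorem and the symmetry of $g$, we get, as distributions in $s$,
$$
V(\partial_s)\big[D(s)\,Tg(e^s)\big]=N!\,c_N\int g(t)V(t)^2e^{i\langle s,t\rangle}\,dt .
$$
If $Tg=0$, the integrable function $gV^2$ has zero Fourier transform, so $g=0$ almost everywhere.

(b) Let $g$ be symmetric, bounded and compactly supported. Expand the determinant in (5). Since $gV$ is antisymmetric, all $N!$ terms contribute equally, and
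$$
D(s)\,Tg(e^s)=i^{-N(N-1)/2}\,N!\,c_N\int g(t)V(t)\,e^{i\langle s,t\rangle}\,dt.\tag{8}
$$
The map $g\mapsto gV$ is an isometry of $L^2_{\rm sym}$ onto the antisymmetric functions in $L^2(\mathbb R^N)$. By (6), the map $h\mapsto\sqrt\kappa\,D(s)h(e^s)$ is an isometry of $H$ onto the same space. The normalised Fourier transform is unitary on that space. So (8) shows that $T$ agrees on such $g$ with a unitary operator $L^2_{\rm sym}\to H$.

The agreement extends to $g\in L^1_{\rm sym}\cap L^2_{\rm sym}$. Indeed, the truncations $g_n=g\,1_{\{|g|\le n,\,|t|\le n\}}$ converge to $g$ in both norms, and $Tg_n\to Tg$ uniformly.

Finally, $\langle\hat h,g\rangle=\langle h,Tg\rangle$ for all $g\in L^1_{\rm sym}\cap L^2_{\rm sym}$. For integrable $h$, Fubini's theorem turns this into (7). $\blacksquare$

**Lemma 3.** *For $h,k\in H$ and $a\in G$,*
$$
\int_Mh(a\cdot z)\,\overline{k(z)}\,dz=\int\Phi_{it}(a\cdot I)\,\hat h(t)\,\overline{\hat k(t)}\,d\mu(t).\tag{9}
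$$

*Proof.* Both sides are continuous in $h\in H$, so we may assume $h=Tg$ with $g\in L^1_{\rm sym}\cap L^2_{\rm sym}$. Since $k$ and $dz$ are $U$-invariant, we may replace $h(a\cdot z)$ on the left by $\int_Uh(au\cdot z)\,du$. By (2), this average equals $Tg_a(z)$, where $g_a(t)=\Phi_{it}(a\cdot I)g(t)$. The left side is therefore $\langle Tg_a,k\rangle=\langle g_a,\hat k\rangle$. $\blacksquare$

## 4. Proof of the theorem

**Sufficiency.** Let $f=Tg$ with $0\le g\in L^1_{\rm sym}$. Then $f$ is continuous. Since $\sqrt g\in L^2_{\rm sym}$, there is $h\in H$ with $\hat h=\sqrt g$. Apply (9) with $k=h$ and $a=y^{-1/2}x^{1/2}$, and replace $z$ by $x^{-1/2}\cdot z$. This gives
$$
f(y^{-1/2}\cdot x)=\int_Mh(y^{-1/2}\cdot z)\,\overline{h(x^{-1/2}\cdot z)}\,dz .
$$
Every matrix $[f(x_i^{-1/2}\cdot x_j)]$ is thus a Gram matrix, and $f$ is positive definite.

**Necessity.** Let $f$ be integrable and positive definite. The $2\times2$ matrix at the points $I,x$ gives $|f(x)|\le f(I)$. Hence $f\in H$, and by (7) its transform $\hat f$ is bounded, continuous and symmetric.

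For $U$-invariant $h\in C_c(M)$, put
$$
Q(h)=\iint f(y^{-1/2}\cdot x)\,\overline{h(x)}\,h(y)\,dx\,dy .
$$
The Riemann sums of this integral are nonnegative, so $0\le Q(h)\le f(I)\|h\|_1^2$. Substituting $x=y^{1/2}\cdot z$ and using the complex conjugate of (9), we find
$$
\int_Mf(y^{-1/2}\cdot x)\,\overline{h(x)}\,dx=\int\overline{\Phi_{it}(y)}\;\overline{\hat h(t)}\,\hat f(t)\,d\mu(t).
$$
Multiply by $h(y)$, integrate over $y$, and use (7). Fubini's theorem applies because $\hat h\hat f\in L^1(\mu)$. We obtain $Q(h)=\int\hat f|\hat h|^2d\mu$, and therefore
$$
0\le\int\hat f\,|\hat h|^2\,d\mu\le f(I)\,\|h\|_1^2.\tag{10}
$$

*The left inequality gives $\hat f\ge0$.* Our test functions $h$ are dense in $H$, so their transforms are dense in $L^2_{\rm sym}$. Since $\hat f$ is bounded, it follows that $\int\hat f|v|^2d\mu\ge0$ for every $v\in L^2_{\rm sym}$. Taking for $v$ the indicators of bounded symmetric sets gives $\hat f\ge0$ almost everywhere, hence everywhere by continuity.

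*The right inequality gives $\hat f\in L^1(\mu)$.* Choose $U$-invariant $h_n\in C_c(M)$ with $h_n\ge0$, $\int h_n=1$ and supports shrinking to $I$. By (7), $\hat h_n(t)\to1$ for every $t$. Fatou's lemma gives $\int\hat f\,d\mu\le f(I)$.

Thus $\hat f\in L^1_{\rm sym}\cap L^2_{\rm sym}$. By Lemma 2(b), equation (1) holds with $g=\hat f$ for almost every $x$. Both sides are continuous, so it holds for every $x$. The formula for $g$ stated in the theorem is (7), since $\overline{\Phi_{it}}=\Phi_{-it}$.

**Uniqueness.** This is Lemma 2(a). $\blacksquare$

## 5. The square-integrable case

The same proof gives the analogue on $M$ of the L²–Godement theorem of [2]:

*The equivalence and the uniqueness statement in the theorem also hold for $U$-invariant $f\in L^2(M)$, with $g=\hat f$ almost everywhere.*

Once $f\in H$ is known, the only step that needs a change is the deduction of $\hat f\ge0$ from (10), where we used that $\hat f$ is bounded.

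Let $v$ be the Euclidean Fourier transform of a symmetric function in $C_c^\infty(\mathbb R^N)$. Formula (8) holds for $v$ by the same calculation, and its right side is a derivative of a compactly supported function. So the continuous function $Tv$ has compact support, and (10) applies with $\hat h=v$.

These functions $v$ are dense among the symmetric Schwartz functions, hence in $L^4_{\rm sym}$. The form $v\mapsto\int\hat f|v|^2d\mu$ is continuous on $L^4_{\rm sym}$ because $\hat f\in L^2(\mu)$. Taking indicators again gives $\hat f\ge0$ almost everywhere. The rest of the proof is unchanged.
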